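\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ne}{\mathcal N}
\newcommand{\Pn}{\mathcal P_n}
\newcommand{\Vn}{\mathcal V_n}
\newcommand{\Proj}{\mathrm P_n}
\newcommand{\PP}{\overline\Pi}
\newcommand{\Th}{\underline\Theta}
\newcommand{\rr}{\mathfrak r}
\newcommand{\J}{\mathcal J}

\title[Critical time of generalized Laguerre semigroups]{The critical time for the spectral expansion of generalized Laguerre semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Patie and Savov proved that, for several classes of non-self-adjoint generalized Laguerre semigroups, the eigenfunction expansion converges on the whole space $L^2(\nu)$ after a waiting time. We determine the optimal waiting time for every generalized Laguerre semigroup. It equals $-\ln(\lambda-1)$, where $\lambda=\liminf_k\|V\|_{2k}/\|V\|_k$ and $V$ has the invariant law $\nu$. This follows from two-sided estimates of the spectral projections, which also hold in $L^p(\nu)$ for $1<p<2$. We characterize the semigroups whose critical time is finite. For these we give a necessary and sufficient condition for convergence at the critical time, and we show that the expansion is Mittag-Leffler summable at all positive times. In particular these semigroups are compact and their co-eigenfunctions are complete.
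\end{abstract}
\maketitle

\section{Introduction and main results}

The eigenfunction expansion of a self-adjoint semigroup with discrete spectrum converges at all times. Without symmetry the spectral projections may grow exponentially, and the expansion may only begin to converge after a positive time. Davies and Kuijlaars \cite{DK} computed this time for the complex harmonic oscillator; see Henry \cite{He} for anharmonic oscillators. Patie and Savov \cite{PS} developed a spectral theory for a large family of non-local Markov semigroups, the generalized Laguerre (gL) semigroups, and found sufficient waiting times for some of them. The aims of this paper are to
\begin{enumerate}
\item compute the critical time of every gL semigroup,
\item estimate the spectral projections from above and from below,
\item describe the expansion at and before the critical time.
\end{enumerate}

\subsection{The gL semigroups and their known expansions}
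Let $\Ne$ be the set of functions
\[
\psi(z)=\sigma^2z^2+mz+\int_0^\infty(e^{-zy}-1+zy)\,\Pi(dy),
\]
where $\sigma,m\ge0$, $\int(y^2\wedge y)\Pi(dy)<\infty$, and $\sigma$ and $\Pi$ are not both zero. With $\PP(y)=\Pi((y,\infty))$, we have $\psi(z)=z\phi(z)$ for the Bernstein function
\[
\phi(z)=m+\sigma^2z+\int_0^\infty(1-e^{-zy})\PP(y)\,dy .
\]
The gL semigroup $(P_t)_{t\ge0}$ of $\psi$ is the Markov semigroup with generator
\[
\sigma^2xf''(x)+(m+\sigma^2-x)f'(x)+\frac1x\int_0^\infty\big(f(e^{-y}x)-f(x)+yxf'(x)\big)\Pi(dy).
\]
It has an invariant probability density $\nu$ on $(0,\rr)$, where $\rr=\phi(\infty)$, and so it acts by contractions on each $L^p(\nu)$. Let $V$ have density $\nu$ and put $M(w)=\E[V^w]$. This is $W_\phi(w+1)$ in the notation of \cite{PS}, and $M(k)=\phi(1)\cdots\phi(k)$ for integers $k\geq0$. The eigenfunctions, co-eigenfunctions and spectral projections are
\[
\Pn(x)=\sum_{k=0}^n(-1)^k\binom nk\frac{x^k}{M(k)},\qquad
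\Vn(x)=\frac{(x^n\nu(x))^{(n)}}{n!\,\nu(x)},\qquad
\Proj f=\langle f,\Vn\rangle\Pn,
\]
where $\langle f,g\rangle=\int f\bar g\,\nu$. The expansion under study is
\begin{equation}\label{eq:exp}
P_tf=\sum_{n=0}^\infty e^{-nt}\,\Proj f .
\end{equation}
Two classes from \cite{PS} will appear. We write $\psi\in\Ne_\infty$ if $\sigma^2>0$ or $\PP(0^+)=\infty$, and $\psi\in\Ne_{\Th}$ if
\[
\Th=\liminf_{b\to\infty}\int_0^\infty\ln\frac{|\phi(by+ib)|}{\phi(by)}\,dy>0 .
\]

The main theorem of Patie and Savov \cite[Theorem 1.11]{PS} gives \eqref{eq:exp} on the whole of $L^2(\nu)$ in three cases:
\begin{itemize}
\item for $t>0$, if $\sigma^2>0$;
\item for $t>\max\big(-\ln\sin\frac{\pi\alpha}2,\,1+1/\rho_\alpha\big)$, if $\phi(u)\sim Cu^\alpha$ with $0<\alpha<1$, where $\rho_\alpha$ is the largest root of $(1-\rho)^{1/\alpha}\cos(\alpha^{-1}\arcsin\rho)=\frac12$;
\item for $t>-\ln(2^\alpha-1)$, if the function
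\[
u\mapsto\frac{\Gamma(\alpha u+\alpha\mathfrak m+1)}{\Gamma(\alpha u+\alpha\mathfrak m+1-\alpha)\,\phi(u)}
\]
is completely monotone for some $\alpha\in(0,1]$ and $\mathfrak m>\frac1\alpha-1$.
\end{itemize}
The last case rests on their study of the Gauss--Laguerre semigroups \cite{PS17}. For general $\psi\in\Ne_{\Th}$ they obtain \eqref{eq:exp} only on proper subspaces. The norm estimates behind these results are upper bounds. Later work on gL semigroups \cite{MP,PV} deals mainly with convergence to equilibrium and hyperboundedness, and we know of no improvement of these times.

\subsection{The critical time}
Throughout, $1<p\le2$ and $q=p/(p-1)$. The setting of \cite{PS} is $p=2$. With $\|V\|_r=M(r)^{1/r}$, define
\begin{equation}\label{eq:tau}
\lambda_p=\liminf_{k\to\infty}\frac{\|V\|_{pk}}{\|V\|_k},\qquad \tau_p=-\ln(\lambda_p-1).
\end{equation}
We shall see that $1\le\lambda_p\le p$, so that $\tau_p\in[0,\infty]$. For $p=2$ this reads
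\[
e^{-\tau_2}=\liminf_{k\to\infty}\Big(\prod_{j=1}^k\frac{\phi(k+j)}{\phi(j)}\Big)^{1/(2k)}-1 .
\]

\begin{theorem}\label{thm:main}
Let $\psi\in\Ne$.
\begin{enumerate}
\item If $\psi\in\Ne_\infty$, then each $\Proj$ is bounded on $L^p(\nu)$ and
\[
\limsup_{n\to\infty}\frac1n\ln\|\Proj\|_{p\to p}=\tau_p .
\]
\begin{enumerate}
\item For $t>\tau_p$, we have $P_t=\sum_ne^{-nt}\Proj$, with absolute convergence in the operator norm of $L^p(\nu)$.
\item For $0\le t<\tau_p$, the terms of \eqref{eq:exp} are unbounded for all $f$ in a dense $G_\delta$ subset of $L^p(\nu)$. For such $f$, no series $\sum a_n\Pn$ converges to $P_tf$ in $L^p(\nu)$.
\end{enumerate}
\item If $\psi\notin\Ne_\infty$, then $\tau_p=\infty$, and for large $n$ there is no bounded functional $\ell$ on $L^p(\nu)$ with $\ell(\mathcal P_k)=\delta_{nk}$ for all $k$.
\end{enumerate}
\end{theorem}
\emph{This theorem is proved in Section \ref{sec:proofs}.}

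Behind it is the fact that the norm of $\Vn$ is almost attained by testing against monomials. Put
\[
\varrho(v)=\frac{M(v)}{M(pv)^{1/p}},\qquad K_n=\sup_{k\ge n}\binom kn\varrho(k),
\]
where the supremum is over integers $k$.

\begin{theorem}\label{thm:norms}
Let $\psi\in\Ne_\infty$. There are an integer $l$ and a constant $C$, depending on $\psi$ and $p$, such that for all $n\ge1$
\[
K_n\le\|\Vn\|_q\le Cn^lK_{n+l}<\infty,\qquad C^{-1}n^{-l}\le\|\Pn\|_p\le1 .
\]
\end{theorem}
\emph{This theorem is proved in Section \ref{sec:norms}.}

The critical time can be read off from $\phi$ as follows.

\begin{proposition}\label{prop:tau}
Let $\psi\in\Ne$.
\begin{enumerate}
\item We have
\[
\ln\lambda_p=\liminf_{u\to\infty}\frac1u\int_1^u\ln\frac{\phi(ps)}{\phi(s)}\,ds .
\]
In particular, if $\phi$ is regularly varying at infinity with index $\alpha\in[0,1]$, then $\tau_p=-\ln(p^\alpha-1)$.
\item The following are equivalent: {\rm(i)} $\tau_p<\infty$; {\rm(ii)} $\psi\in\Ne_{\Th}$; {\rm(iii)} $\liminf_{u\to\infty}\phi(Au)/\phi(u)>1$ for some $A>1$.
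\item $\tau_2=0$ if and only if $\phi$ is regularly varying with index $1$.
\end{enumerate}
\end{proposition}
\emph{This proposition is proved in Section \ref{sec:proofs}.}

\begin{remark}
When $\phi(u)\sim Cu^\alpha$ with $0<\alpha<1$, we have $\rho_\alpha\le1-2^{-\alpha}$. The time given for this class in \cite{PS} is therefore at least $3$, and it always exceeds the critical time $-\ln(2^\alpha-1)$. For $\alpha=\frac12$ it is larger than $4.4$, while $\tau_2=\ln(1+\sqrt2)<0.89$. Moreover, \eqref{eq:exp} holds on all of $L^2(\nu)$ at large times exactly when $\psi\in\Ne_{\Th}$.
\end{remark}

\subsection{The expansion at and before the critical time}

\begin{theorem}\label{thm:all}
Let $\psi\in\Ne_{\Th}$, that is, $\tau_2<\infty$. The following hold on $L^2(\nu)$ for every $t>0$.
\begin{enumerate}
\item $P_t$ is compact, $t\mapsto P_t$ is real-analytic in operator norm, and
\[
P_t=\lim_{\delta\downarrow0}\sum_{n=0}^\infty\frac{e^{-nt}}{\Gamma(1+\delta n)}\,\Proj
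\]
in operator norm. For each $f$, the function $(t,x)\mapsto P_tf(x)$ has a real-analytic version on $(0,\infty)^2$.
\item For a given $f$, \eqref{eq:exp} holds if and only if its terms tend to zero. It holds for all $f$ if and only if $\sup_ne^{-nt}\|\Proj\|_{2\to2}<\infty$. At $t=\tau_2>0$, both convergence and divergence occur (Example \ref{ex:end}).
\item The sequence $(\Vn)_{n\geq0}$ is complete. The spectrum of $P_t$ consists of $0$ and the algebraically simple eigenvalues $e^{-nt}$, $n\ge0$. Finally, $\|P_tf-\nu f\|_2\le Ce^{-t}\|f-\nu f\|_2$, where $\nu f=\int f\nu$ and $C$ depends only on $\psi$.
\end{enumerate}
\end{theorem}
\emph{This theorem is proved in Section \ref{sec:all}.}

\begin{remark}
In \cite[Theorem 1.22]{PS}, completeness is obtained when $\sigma^2>0$ and for part of the third class listed above. We do not consider $p>2$, the time $t=0$ when $\tau_2=0$, or the pointwise expansion of the heat kernel. The results of \cite{PS} on subspaces of $L^2(\nu)$, where shorter waiting times are possible, are complementary to ours.
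\end{remark}

\subsection{Plan of the paper and conventions}
Section \ref{sec:strategy} outlines the method and lists the results we quote. Section \ref{sec:ex} gives examples. Section \ref{sec:bern} contains the main estimate on $M$, and Section \ref{sec:dens} a lower bound for $\nu$. The remaining sections prove the statements above. Functions are complex-valued, and $\|\cdot\|_p$ is the norm of $L^p(\nu)$. The positive constants $c,C$ may change from line to line. They may depend on $\psi$, $p$ and other fixed parameters, but never on $n$, $w$, $x$ or $f$.

\section{Strategy of proofs and auxiliary results}\label{sec:strategy}

\subsection{Outline}
As in \cite[Chapter 9]{PS}, we start from the Mellin transform of $\Vn\nu$, which is $(-1)^n\binom wnM(w)$. Three further ingredients are needed.

The first is the inequality $\Im\psi(a+ib)\ge b\,\phi(2a)$ for $a,b>0$. It implies that, along circles centred at $n-\frac12$, the size of $\binom wnM(w)/M(p\Re w)^{1/p}$ is largest on the positive axis, up to a constant factor. This replaces the saddle point analysis and requires no regularity of $\phi$ at infinity.

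The second is the tail bound $\Prob(V>x)\ge1/\J(x)$, where
\[
\J(x)=\sum_{k=0}^\infty\frac{x^k}{M(k)}.
\]
It converts bounds on Mellin transforms into bounds in $L^q(\nu)$.

The third is the analytic continuation of $\sum_ns^n\Proj$ along $[0,1)$. We obtain it by interpolating between a crude bound for complex $s$ and a probabilistic bound for real $s$.

\subsection{Known results}
Let $d=\sup\{u\le0:\phi(u)=0\text{ or }\phi(u)=-\infty\}\in(-\infty,0]$. We use the following facts, numbered as in the arXiv version of \cite{PS}.
\begin{enumerate}
\item[(F1)] \cite[Theorems 5.1, 6.1]{PS}. The law of $V$ is moment determinate. The integral $M(w)$ converges for $\Re w>d-1$, and $M(w)=\phi(w)M(w-1)$ for $\Re w>d$. For $\Re w\ge0$,
\[
M(w)=\lim_{N\to\infty}\phi(N)^w\prod_{k=1}^N\frac{\phi(k)}{\phi(k+w)} .
\]
\item[(F2)] \cite[Theorem 7.3]{PS}. $P_t\Pn=e^{-nt}\Pn$ and $\|\Pn\|_2\le1$. Polynomials are dense in $L^2(\nu)$, and hence in $L^p(\nu)$.
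\item[(F3)] \cite[Theorems 5.2, 5.4]{PS}. $\nu>0$ on $(0,\rr)$ and $\nu=0$ on $(\rr,\infty)$. If $\psi\in\Ne_\infty$, then $\nu$ is smooth on $(0,\infty)$. For $\epsilon>0$ and $A<\rr$, we have $\nu(x)\ge cx^{-d+\epsilon}$ on $(0,A]$.
\item[(F4)] \cite[Proposition 5.8]{PS}. The variable $1/V$ is self-decomposable. Its density is therefore unimodal \cite{Ya}.
\item[(F5)] \cite[Proposition 4.2]{PS}. If $\psi\in\Ne_\infty$, then $u^2\phi'(u)/\phi(u)\to\infty$ as $u\to\infty$.
\item[(F6)] \cite{BY01}, \cite[Theorem 7.1]{PS}. There is a positive random variable $I_\phi$ with $\E[I_\phi^k]=k!/M(k)$. Thus $\J(x)=\E[e^{xI_\phi}]$.
\end{enumerate}
We also use standard consequences of the formula for $\phi$. On $(0,\infty)$, $\phi$ is increasing and concave, and $\phi(u)/u$ is non-increasing. For $z=a+ib$ with $a>d$, we have $\Re\phi(z)\ge\phi(a)>0$. For $a>0$ and $j=1,2$,
\begin{equation}\label{eq:bern}
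|\phi(z)|\le\frac{|z|}a\phi(a),\qquad|\phi^{(j)}(z)|\le|\phi^{(j)}(a)|\le\frac{j!\,\phi(a)}{a^j}.
\end{equation}

\subsection{The expansion of polynomials}
Write a polynomial $f$ as $\sum_nc_n(f)\Pn$. Binomial inversion gives
\begin{equation}\label{eq:cn}
c_n(x^k)=(-1)^n\binom knM(k).
\end{equation}
Put $F_f(\lambda)=\E f(\lambda V)$ and $\Phi(s)f=\sum_ns^nc_n(f)\Pn$. By (F2), $\Phi(e^{-t})f=P_tf$. For $\lambda,s\in\mathbb C$,
\begin{equation}\label{eq:poly}
F_f(\lambda)=\sum_nc_n(f)(1-\lambda)^n,\qquad
\Phi(s)f(x)=\sum_j\frac{F_f^{(j)}(1-s)}{j!}\,\frac{(sx)^j}{M(j)} .
\end{equation}
Both identities follow from the binomial theorem when $f=x^k/M(k)$, since then $F_f(\lambda)=\lambda^k$.

\section{Examples}\label{sec:ex}
Complete Bernstein functions have completely monotone L\'evy densities \cite{SSV}, so $u\phi(u)\in\Ne$ for every non-constant complete Bernstein function $\phi$.

\begin{example}\emph{Regular variation.}
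The Gauss--Laguerre semigroups have $\phi(u)\sim Cu^\alpha$. Hence the time $-\ln(2^\alpha-1)$ found in \cite{PS17} cannot be lowered. For $\phi(u)=u/\ln(1+u)$ there is no diffusion part, yet $\tau_2=0$. For $\phi(u)=\ln(1+u)$ all the $\Vn$ belong to $L^2(\nu)$, but $\tau_2=\infty$, so there is no time at which \eqref{eq:exp} holds for all $f$.
\end{example}

\begin{example}\label{ex:end}\emph{Both behaviours at the critical time.}
Let $p=2$, $0<\alpha<1$ and $0<\beta<\min(\alpha,1-\alpha)$. The functions $\phi_\pm(u)=u^\alpha(1+u^{-\beta})^{\pm1}$ are complete Bernstein, because $\phi_+=u^\alpha+u^{\alpha-\beta}$ and $1/\phi_-=u^{-\alpha}+u^{-\alpha-\beta}$. Both have $e^{-\tau_2}=r:=2^\alpha-1$. By \eqref{eq:rho} below,
\[
\varrho(k)=(1+r)^{-k}\exp\big(\pm(c+o(1))k^{1-\beta}\big),\qquad c=\frac{1-2^{-\beta}}{1-\beta}.
\]
The binomial probability $\binom knr^n(1+r)^{-k}$ is at most $1$, and it is of order $n^{-1/2}$ at $k=\lfloor n(1+r)/r\rfloor$. So, for some $c'>0$ and large $n$, we have $r^nK_n\le e^{-c'n^{1-\beta}}$ for $\phi_-$, and $r^nK_n\ge e^{c'n^{1-\beta}}$ for $\phi_+$. By Theorem \ref{thm:norms}, at $t=\tau_2$ the expansion converges absolutely in operator norm for $\phi_-$, and it diverges for generic $f$ for $\phi_+$.
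\end{example}

\section{Bernstein functions and the Mellin transform of $\nu$}\label{sec:bern}

\subsection{A uniform Stirling formula}
Let $L=\log\phi$ be the principal logarithm on $\Re z>0$, and let $\Lambda(z)=\int_{1/2}^zL(\zeta)\,d\zeta$. By \eqref{eq:bern}, $|L'(z)|\le1/\Re z$ and $|L''(z)|\le3/(\Re z)^2$. The next lemma is a variant of the Stirling formulas of \cite[Chapter 6]{PS} and \cite{PS18}.

\begin{lemma}\label{lem:stirling}
For $\Re w\ge0$, we have $\big|\ln|M(w)|-\Re\Lambda(w+\frac12)\big|\le2$.
\end{lemma}

\begin{proof}
The midpoint rule gives, for every $N$,
\begin{equation}\label{eq:mid}
\Big|\sum_{k=1}^NL(k+w)-\int_{1/2}^{N+1/2}L(s+w)\,ds\Big|\le\frac18\sum_{k\ge1}\big(k-\tfrac12\big)^{-2}<1 .
\end{equation}
Apply this at $w$ and at $0$. Then $wL(N)+\sum_{k\le N}(L(k)-L(k+w))$ is within $2$ of
\[
\Lambda(w+\tfrac12)+wL(N)-\int_{N+1/2}^{N+1/2+w}L(\zeta)\,d\zeta .
\]
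The last two terms cancel as $N\to\infty$, since $|L'|\le1/N$ on $\Re z\geq N$. Conclude with (F1).
\end{proof}

Consequently, uniformly in $v\ge0$,
\begin{equation}\label{eq:rho}
-\ln\varrho(v)=\int_0^v\ln\frac{\phi(ps+\frac12)}{\phi(s+\frac12)}\,ds+O(1).
\end{equation}
The integrand lies in $[0,\ln p]$. Therefore $\lambda_p=\liminf_k\varrho(k)^{-1/k}$ lies in $[1,p]$, and $\varrho(v)\le C\varrho(v')$ whenever $|v-v'|\le1$.

\begin{lemma}\label{lem:K}
We have $K_n\le CK_{n+1}$. If $\psi\in\Ne_\infty$, then all the $K_n$ are finite and $\limsup_nK_n^{1/n}=1/(\lambda_p-1)$.
\end{lemma}

\begin{proof}
The first claim follows from $\binom kn\le\binom{k+1}{n+1}$ and $\varrho(k)\le C\varrho(k+1)$.

Let $\psi\in\Ne_\infty$. Since $L$ is concave, the integrand in \eqref{eq:rho} is at least $(p-1)sL'(ps+\frac12)$. By (F5), this exceeds any given multiple of $1/s$ for large $s$. So $\varrho$ decays faster than any power, and $K_n<\infty$.

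If $r>0$ and $1+r<\lambda_p$, then $r^nK_n\le\sup_k(1+r)^k\varrho(k)<\infty$. Conversely, suppose that $\sum_nr^nK_n<\infty$. Then $(1+r)^k\varrho(k)=\sum_n\binom knr^n\varrho(k)$ is bounded in $k$, so $1+r\le\lambda_p$. Thus the radius of convergence of $\sum K_nr^n$ is $\lambda_p-1$.
\end{proof}

\subsection{Monotonicity along circles}

\begin{lemma}\label{lem:key}
For $a,b>0$, we have $\Im\psi(a+ib)\ge b\,\phi(2a)$.
\end{lemma}

\begin{proof}
Write $\phi(2a)=\psi(2a)/(2a)$. The terms in $m$ and $\sigma^2$ cancel, which leaves
\[
\Im\psi(a+ib)-b\,\phi(2a)=b\int_0^\infty ye^{-ay}\Big(\frac{\sinh ay}{ay}-\frac{\sin by}{by}\Big)\Pi(dy)\ge0 .\qedhere
\]
\end{proof}

For $n\ge1$ and $\Re z\ge\frac12$, define the continuous function
\[
G_n(z)=\Re\Lambda(z)+\int_0^n\ln|z-s|\,ds-\frac1p\Lambda\Big(p\Re z-\frac{p-1}2\Big).
\]

\begin{lemma}\label{lem:circle}
For $\Re z\ge\frac12$, we have $G_n(z)\le G_n(n+|z-n|)$.
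\end{lemma}

\begin{proof}
By symmetry and continuity we may assume $\Im z>0$. Write $z=n+\zeta$ with $\zeta=Re^{i\gamma}$ and $0<\gamma<\pi$. Decreasing $\gamma$ increases $\Re z$, so it suffices to prove that $\partial_\gamma G_n\le0$.

Put $a'=p\Re z-\frac{p-1}2$, so that $\frac12\le a'\le2\Re z$. Since $\partial_\gamma z=i\zeta$,
\[
\partial_\gamma G_n=\Re\big[i\zeta\big(L(z)+\log z-L(a')-\log\zeta\big)\big].
\]
Write $L(z)+\log z-L(a')=\ln R'+i\beta$ with $R'>0$. Then $-\frac\pi2<\beta<\pi$ and $R'e^{i\beta}=\psi(z)/\phi(a')$. Lemma \ref{lem:key} and the monotonicity of $\phi$ give
\[
R'\sin\beta\ge\Im z=R\sin\gamma>0 .
\]
In particular $0<\beta<\pi$. Hence
\begin{align*}
\partial_\gamma G_n&=-R\sin\gamma\,\Big[\ln\frac{R'}R+(\beta-\gamma)\cot\gamma\Big]\\
&\le-R\sin\gamma\,\big[\ln\sin\gamma+(\beta-\gamma)\cot\gamma-\ln\sin\beta\big].
\end{align*}
The last bracket is non-negative, because $\ln\sin$ is concave on $(0,\pi)$.
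\end{proof}

\subsection{The main estimate}
Put $B_{n,j}=(n+1)^jK_{n+j}$. By Lemma \ref{lem:K}, $B_{n,j}\le CB_{n,j+1}$.

\begin{proposition}\label{prop:mellin}
Let $j\ge0$ be an integer. For all $n\ge0$ and $\Re w\ge0$,
\begin{equation}\label{eq:right}
(1+|w|)^j\Big|\binom wnM(w)\Big|\le C_jB_{n,j}\,M(p\Re w)^{1/p}.
\end{equation}
If $u_0\in(d-1,0)$ is not an integer and $l_0=\lceil-u_0\rceil$, then on the line $\Re w=u_0$
\begin{equation}\label{eq:left}
(1+|w|)^j\Big|\binom wnM(w)\Big|\le C_{j,u_0}B_{n,j+l_0}.
\end{equation}
\end{proposition}

\begin{proof}
We first prove \eqref{eq:right} for $j=0$. The case $n=0$ is Jensen's inequality, since $K_0=1$. Let $n\ge1$ and set
\[
\eta(y)=\ln|y|-\int_{-1/2}^{1/2}\ln|y+s|\,ds,\qquad y\in\mathbb C .
\]
For $|y|\ge1$, the midpoint rule gives $\eta(y)\le|y|^{-2}/6$. For $|y|<1$, we have $\eta(y)\le-\int_{-1/2}^{1/2}\ln|s|\,ds=1+\ln2$. Hence $\sum_{k=0}^{n-1}\eta(w-k)\le C$ for all $w$ and $n$. For real $y\ge\frac12$, concavity gives $\eta(y)\ge0$.

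By Lemma \ref{lem:stirling},
\[
\ln\frac{n!\,|\binom wnM(w)|}{M(p\Re w)^{1/p}}=G_n(w+\tfrac12)+\sum_{k=0}^{n-1}\eta(w-k)+O(1).
\]
Apply this at $w$ and at the real point $v=n-\frac12+|w+\frac12-n|$, where every $\eta(v-k)$ is non-negative. With Lemma \ref{lem:circle} we obtain
\[
\frac{|\binom wnM(w)|}{M(p\Re w)^{1/p}}\le C\binom vn\varrho(v)\le C\binom{\lceil v\rceil}n\varrho(\lceil v\rceil)\le CK_n .
\]
The general case of \eqref{eq:right} follows by induction on $j$, from
\[
(1+|w|)\Big|\binom wn\Big|\le(n+1)\Big(\Big|\binom wn\Big|+\Big|\binom w{n+1}\Big|\Big).
\]
Finally, for $\Re w=u_0$, (F1) gives
\[
\binom wnM(w)=\binom{w+l_0}{n+l_0}M(w+l_0)\prod_{k=1}^{l_0}\frac{n+k}{(w+k)\phi(w+k)} .
\]
Here $|(w+k)\phi(w+k)|\ge|u_0+k|\,\phi(u_0+k)>0$. So \eqref{eq:left} follows from \eqref{eq:right}.
\end{proof}

\section{A lower bound for the invariant density}\label{sec:dens}
Write $\overline\nu(x)=\Prob(V>x)$. The following proof starts from the stationarity equation for $\nu$; see \cite{HY} for related integral equations. The inequality is an equality for the exponential law.

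\begin{proposition}\label{prop:tail}
For $0<x<\rr$, we have $\overline\nu(x)\,\J(x)\ge1$.
\end{proposition}

\begin{proof}
Let $\kappa(y)=m+\int_y^\infty\PP(s)\,ds$, so that $\phi(z)/z=\sigma^2+\int_0^\infty e^{-zy}\kappa(y)\,dy$. For almost every $s>0$,
\[
\overline\nu(s)=\sigma^2\nu(s)+\int_0^\infty\nu(se^y)\kappa(y)\,dy .
\]
Indeed, for $\Re z>0$ the two sides have Mellin transforms $M(z)/z$ and $M(z-1)\phi(z)/z$, and these agree by (F1). Multiply by $ks^{k-1}$, where $k\ge1$, and integrate over $s>x$. This gives
\begin{align*}
\E[V^k;V>x]-x^k\overline\nu(x)&=k\sigma^2\,\E[V^{k-1};V>x]\\
&\quad+k\int_0^\infty e^{-ky}\,\E[V^{k-1};V>xe^y]\,\kappa(y)\,dy\\
&\le\phi(k)\,\E[V^{k-1};V>x].
\end{align*}
So $g_k=\E[V^k;V>x]/M(k)$ satisfies $g_k-g_{k-1}\le\overline\nu(x)x^k/M(k)$. Moreover $g_0=\overline\nu(x)$, and $0\le1-g_k\le x^k/M(k)\to0$ because $x<\rr$. Summing over $k$ proves the claim.
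\end{proof}

Let $\psi\in\Ne_\infty$. The density of $1/V$ at $1/x$ is $x^2\nu(x)$. By (F4), there is $x_0$ such that
\begin{equation}\label{eq:uni}
x^2\nu(x)\text{ is non-decreasing on }(0,x_0]\text{ and non-increasing on }[x_0,\infty).
\end{equation}
Integrability of $\nu$ gives $x_0>0$. We also have $x_0<\rr$, since $\E V<\infty$ and since $\nu(\rr)=0$ when $\rr<\infty$. For $x\ge x_0$, \eqref{eq:uni} gives $\overline\nu(x)\le x^2\nu(x)\int_x^\infty s^{-2}ds=x\nu(x)$. Hence
\begin{equation}\label{eq:lower}
x\nu(x)\ge1/\J(x),\qquad x_0\le x<\rr .
\end{equation}

\section{Norm estimates: proof of Theorem \ref{thm:norms}}\label{sec:norms}
Let $\psi\in\Ne_\infty$, and put $w_n=(x^n\nu)^{(n)}/n!$. By Lemma \ref{lem:K} and Proposition \ref{prop:mellin}, $M$ decays faster than any power on the vertical lines considered there. We may therefore differentiate the Mellin inversion formula for $\nu$ on any of these lines, and we get
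\begin{equation}\label{eq:inv}
xw_n(x)=\frac{(-1)^n}{2\pi}\int_{\mathbb R}\binom{u+ib}nM(u+ib)\,x^{-u-ib}\,db .
\end{equation}

\subsection{Pointwise bounds}
Take $u=d-1+\epsilon$, where $\epsilon\in(0,1)$ is such that $u$ is not an integer. By \eqref{eq:left} with $j=2$,
\begin{equation}\label{eq:small}
|w_n(x)|\le CB_{n,l_0+2}\,x^{-d-\epsilon},\qquad x>0 .
\end{equation}
Next take $u=(k+1)/p$ for an integer $k\ge0$. By \eqref{eq:right} with $j=4$,
\[
|xw_n(x)|\le CB_{n,4}(k+1)^{-3}x^{-(k+1)/p}M(k+1)^{1/p}.
\]
Since $M(k+1)=\phi(k+1)M(k)\le(k+1)\phi(1)M(k)$, it follows that
\[
|xw_n(x)|^p\,\frac{x^{k+1}}{M(k)}\le CB_{n,4}^p(k+1)^{-2}.
\]
Summing over $k$, we obtain
\begin{equation}\label{eq:large}
|xw_n(x)|^p\,x\J(x)\le CB_{n,4}^p,\qquad0<x<\rr .
\end{equation}

\subsection{The co-eigenfunctions}
We have $|\Vn|^q\nu=|w_n|^q\nu^{1-q}$ and $q/p=q-1$. On $[x_0,\rr)$, \eqref{eq:large} and \eqref{eq:lower} give
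\[
|\Vn|^q\nu=x^{-1}|xw_n|^q(x\nu)^{1-q}\le CB_{n,4}^q\,x^{-q}.
\]
On $(0,x_0]$, \eqref{eq:small} and (F3) give
\[
|\Vn|^q\nu\le CB_{n,l_0+2}^q\,x^{-d-(2q-1)\epsilon}.
\]
Both bounds are integrable if $\epsilon<1/(2q-1)$. Hence $\|\Vn\|_q\le CB_{n,l}$ for $l=l_0+4$ and all $n\ge0$.

In particular $x^kw_n$ is integrable for $k\ge0$. Inverting \eqref{eq:inv} at $u=k$ gives $\langle x^k,\Vn\rangle=(-1)^n\binom knM(k)$. By \eqref{eq:cn},
\begin{equation}\label{eq:bio}
\langle f,\Vn\rangle=c_n(f)\quad\text{for every polynomial }f .
\end{equation}
Since $\|x^k\|_p=M(pk)^{1/p}$, H\"older's inequality yields $\|\Vn\|_q\ge K_n$.

\subsection{The eigenfunctions}
By (F2), $\|\Pn\|_p\le1$. If $0<x\le\phi(1)/(4n)$, then
\[
|\Pn(x)-1|\le\sum_{k\ge1}\Big(\frac{nx}{\phi(1)}\Big)^k\le\frac13 .
\]
By (F3), this interval has $\nu$-measure at least $cn^{d-2}$. So $\|\Pn\|_p\ge cn^{(d-2)/p}$. Enlarging $l$ if necessary completes the proof. \qed

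\section{Proofs of Theorem \ref{thm:main} and Proposition \ref{prop:tau}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\psi\in\Ne_\infty$. We have $\|\Proj\|_{p\to p}=\|\Vn\|_q\|\Pn\|_p$. By Theorem \ref{thm:norms} and Lemma \ref{lem:K},
\[
\limsup_{n}\|\Proj\|_{p\to p}^{1/n}=\limsup_n\|\Vn\|_q^{1/n}=\frac1{\lambda_p-1}=e^{\tau_p}.
\]
For $t>\tau_p$, the series $\sum e^{-nt}\Proj$ thus converges absolutely. By \eqref{eq:bio} its sum agrees with $P_t$ on polynomials, and so it equals $P_t$.

For $t<\tau_p$, the operators $e^{-nt}\Proj$ are not uniformly bounded, and the Banach--Steinhaus theorem provides the dense $G_\delta$ set. By \eqref{eq:bio} and density,
\begin{equation}\label{eq:coeig}
\langle P_tf,\Vn\rangle=e^{-nt}\langle f,\Vn\rangle,\qquad f\in L^p(\nu).
\end{equation}
Hence a series $\sum a_n\Pn$ that converges to $P_tf$ must be the series \eqref{eq:exp}. This proves (1).

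If $\psi\notin\Ne_\infty$, then $\rr<\infty$. So $\|V\|_k\to\rr$ and $\tau_p=\infty$. Moreover $\rr-\phi(k)\le\PP(0^+)/k$. With $N=\PP(0^+)/\rr$, this gives $M(k)\ge c\,\rr^kk^{-N}$. Since $M(pk)^{1/p}\le\rr^k$, we get $K_n=\infty$ for $n>N$. A functional $\ell$ as in (2) coincides with $c_n$ on polynomials, so by \eqref{eq:cn} its norm would be at least $K_n$. \qed

\subsection{Proof of Proposition \ref{prop:tau}}
(1) Removing the shifts by $\frac12$ in \eqref{eq:rho} changes the integrand by $O(1/s)$. This gives the formula, and the regularly varying case follows at once.

(2) Assume (i). Then $\psi\in\Ne_\infty$ by Theorem \ref{thm:main}(2). For $0<r<\lambda_p-1$ we have $\sum_nK_nr^n<\infty$. By \eqref{eq:right} with $j=0$ and the binomial series, $|(1+z)^{ib}M(ib)|\le C$ for $|z|\le r$ and $b>0$. Choosing $\arg(1+z)=-\arcsin r$, we get $-\ln|M(ib)|\ge b\arcsin r-C$. On the other hand, by (F1) and \eqref{eq:mid},
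\[
-\ln|M(ib)|=\sum_{k\ge1}\ln\frac{|\phi(k+ib)|}{\phi(k)}\le2+b\int_0^\infty\ln\frac{|\phi(by+ib)|}{\phi(by)}\,dy .
\]
So $\Th\ge\arcsin r>0$, which is (ii).

Suppose that (iii) fails. Then there are $b_j\to\infty$ with $\phi(jb_j)/\phi(b_j/j)\to1$. For fixed $y>0$, \eqref{eq:bern} and concavity give
\[
|\phi(b_jy+ib_j)-\phi(b_jy)|\le b_j\phi'(b_jy)\le\frac2y\big(\phi(b_jy)-\phi(b_jy/2)\big)=o(\phi(b_jy)).
\]
The integrand defining $\Th$ lies between $0$ and $\frac12\ln(1+y^{-2})$. By dominated convergence $\Th=0$, so (ii) fails.

Assume (iii). For large $u$,
\[
\frac1u\int_1^u\ln\frac{\phi(ps)}{\phi(s)}\,ds\ge\frac1{pA}\int_{u/(pA)}^u\big(L(ps)-L(s)\big)\frac{ds}s\ge\frac{\ln p}{pA}\,\ln\frac{\phi(u)}{\phi(u/A)} .
\]
By (1), this gives (i).

(3) Sufficiency is part of (1). Conversely, let $\lambda_2=2$ and put $h(s)=\ln2-L(2s)+L(s)\ge0$. Then $u^{-1}\int_1^uh\to0$ and $|h'(s)|\le1/s$. If $h(u)\ge2\epsilon$, then $h\ge\epsilon$ on $[e^{-\epsilon}u,u]$, which is impossible for large $u$. So $h(s)\to0$. As $\phi(s)/s$ is monotone, it is slowly varying. \qed

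\section{Proof of Theorem \ref{thm:all}}\label{sec:all}
Let $\psi\in\Ne_{\Th}$. By Proposition \ref{prop:tau}, $\tau_p<\infty$ for every $p\in(1,2]$, and $\rr=\infty$. Put $H=\ln\J$. For $\lambda>0$, let
\[
h_\lambda(x)=\frac{\nu(x/\lambda)}{\lambda\,\nu(x)}
\]
be the density of the law of $\lambda V$ with respect to $\nu$.

\begin{lemma}\label{lem:H}
On $[0,\infty)$, the function $H$ is convex and increasing, with $H(0)=0$. For every $A>1$ we have $H(Ax)\le C_A(1+H(x))$. Finally, $\ln\nu(x)\sim-H(x)$ as $x\to\infty$.
\end{lemma}

\begin{proof}
The first claim follows from (F6). Fix $1<\lambda<\lambda_2$. Then $M(2k)\ge c\lambda^{2k}M(k)^2$ and $M(2k+1)\ge\phi(1)M(2k)$. Separating even and odd terms gives
\[
\J(\lambda x)\le C(1+x)\J(x)^2\le C\J(x)^3 .
\]
Iterating proves the second claim.

Since $\J$ has infinitely many positive coefficients, $\ln x=o(H(x))$. So \eqref{eq:lower} gives $\liminf\ln\nu/H\ge-1$. By \eqref{eq:large} with $n=0$, we have $\limsup\ln\nu/H\le-1/p$ for every $p\in(1,2]$. Let $p\downarrow1$.
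\end{proof}

\subsection{A bound for real times}

\begin{lemma}\label{lem:real}
For each $t>0$ there are $c,C>0$ such that, for all $t'\ge t$, $j\ge0$ and $f\in L^2(\nu)$,
\[
\|\mathbf 1_{\{H\ge j\}}P_{t'}f\|_2\le Ce^{-cj}\|f\|_2 .
\]
\end{lemma}

\begin{proof}
Since $P$ is a contraction semigroup, we may assume that $t'=t$ and that $j$ is large. Put $s=e^{-t}$, and let $X$ be the Markov process with semigroup $P$. By \eqref{eq:poly}, for almost every $x$,
\begin{equation}\label{eq:mono}
\E_x\Big[\frac{X_t^k}{M(k)}\Big]=\sum_{i=0}^k\binom kis^i(1-s)^{k-i}\frac{x^i}{M(i)} .
\end{equation}
By Lemma \ref{lem:H}, there is $c_0\in(0,\frac13)$ such that $\frac{1-s}{1+s}H(x/2)\ge3c_0H(x)$ for large $x$.

\emph{Upward moves.} Multiply \eqref{eq:mono} by $2^{-k}$ and sum over $k$. This gives $\E_x\J(X_t/2)=\frac2{1+s}\J(\frac{sx}{1+s})$. By Markov's inequality and the convexity of $H$, for almost every large $x$,
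\begin{equation}\label{eq:up}
\Prob_x(X_t\ge x)\le2\exp\Big(-\frac{1-s}{1+s}H(x/2)\Big)\le2e^{-3c_0H(x)}.
\end{equation}

\emph{Downward moves.} By \eqref{eq:mono} and moment determinacy, if $X_0$ has the law of $2V$, then $X_t$ has the law of $(1+s)V$. (This is the entrance law property of \cite{BY02}.) For the stationary process and $g\ge0$, it means that
\begin{equation}\label{eq:entr}
\E_\nu[h_2(X_0)g(X_t)]=\int g\,h_{1+s}\,\nu .
\end{equation}
Let $D(x)=H(x)-H(x/2)$. By convexity, $D$ is non-decreasing, $H/2\le D\le H$, and
\[
H\Big(\frac x{1+s}\Big)-H\Big(\frac x2\Big)\ge\frac{1-s}{1+s}H\Big(\frac x2\Big).
\]
By Lemma \ref{lem:H}, $\ln h_\lambda(x)=H(x)-H(x/\lambda)+o(H(x))$ for $\lambda>1$. So, for large $x$,
\[
\ln h_2(x)\ge(1-c_0)D(x),\qquad\ln h_{1+s}(x)\le(1-2c_0)D(x).
\]
The function $h_{1+s}$ is continuous, and by \eqref{eq:uni} it is bounded on $(0,x_0]$. Therefore, for large $x$ and all $y\le x$,
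\[
h_{1+s}(y)\le Ce^{(1-2c_0)D(x)}\le Ce^{-c_0H(x)/2}h_2(x).
\]
Using \eqref{eq:entr} with $g=|f|^2/h_{1+s}$, we deduce that
\begin{equation}\label{eq:down}
\E_\nu\big[|f(X_t)|^2;\,X_t<X_0,\ H(X_0)\ge j\big]\le Ce^{-c_0j/2}\|f\|_2^2 .
\end{equation}

By the Cauchy--Schwarz inequality,
\[
|P_tf(x)|^2\le2\,\Prob_x(X_t\ge x)\,P_t|f|^2(x)+2\,\E_x\big[|f(X_t)|^2;X_t<x\big].
\]
Integrate against $\nu$ over $\{H\ge j\}$, and apply \eqref{eq:up} and \eqref{eq:down}.
\end{proof}

\subsection{A bound for complex times}

\begin{lemma}\label{lem:complex}
For each $s_0\in(0,1)$ there are $r,C>0$, with $2r<\min(s_0,1-s_0)$, such that
\[
|\Phi(s)f(x)|\le C\|f\|_2\,\J(|x|/r)
\]
for all polynomials $f$, all $x\in\mathbb C$ and all $s\in\mathbb C$ with $|s-s_0|\le2r$.
\end{lemma}

\begin{proof}
Let $\mu=1-s_0$. By \eqref{eq:uni}, $h_\mu$ is bounded on $[x_0,\infty)$. By (F3) and \eqref{eq:small} with $n=0$, we have $h_\mu^4\nu\le Cx^{-9\epsilon}$ on $(0,x_0]$ for arbitrarily small $\epsilon$. So $h_\mu\in L^4(\nu)$, and H\"older's inequality gives
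\[
\|f(\mu\,\cdot)\|_{3/2}^{3/2}=\int|f|^{3/2}h_\mu\,\nu\le C\|f\|_2^{3/2}.
\]
By \eqref{eq:poly} and \eqref{eq:bio},
\[
F_f(\mu\lambda)=\sum_n\langle f(\mu\,\cdot),\Vn\rangle(1-\lambda)^n .
\]
Since $\tau_{3/2}<\infty$, the norms $\|\Vn\|_3$ grow at most exponentially. Hence, for $r$ small enough, $|F_f|\le C\|f\|_2$ on the disc of centre $\mu$ and radius $3r$. By Cauchy's estimates, $|F_f^{(j)}(1-s)|/j!\le Cr^{-j}\|f\|_2$ for $|s-s_0|\le2r$. Insert this in \eqref{eq:poly}, noting that $|s|\le1$.
\end{proof}

\subsection{Proof of item (1)}
Fix $s_0\in(0,1)$, take $r$ from Lemma \ref{lem:complex}, and put $\Phi_j(s)=\mathbf 1_{\{j\le H<j+1\}}\Phi(s)$ for integers $j\geq0$. By Lemmas \ref{lem:H} and \ref{lem:complex} and by density, $\Phi_j$ extends to a holomorphic function on $|s-s_0|<2r$ with values in the bounded operators on $L^2(\nu)$. It satisfies $\|\Phi_j(s)\|\le Ce^{Aj}$ for some constant $A$. For real $s$ in this disc, Lemma \ref{lem:real} gives $\|\Phi_j(s)\|\le Ce^{-cj}$.

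Apply the two-constants theorem to the functions $\langle\Phi_j(s)f,g\rangle$ on the upper and lower halves of the disc $|s-s_0|<r$. This gives
\[
\|\Phi_j(s)\|\le C\exp\big(-c\,\omega(s)j+A(1-\omega(s))j\big),
\]
where $\omega(s)$ is the harmonic measure of the diameter. Since $\omega(s)\to1$ as $s\to s_0$, we have $\|\Phi_j(s)\|\le Ce^{-cj/2}$ on a smaller disc, which does not depend on $j$. So $\sum_j\Phi_j$ converges in norm on that disc, and it is a holomorphic extension of $\Phi$.

Near $s=0$, such an extension is given by $\sum s^n\Proj$. All these extensions agree on polynomials. Thus $\Phi$ is holomorphic on a neighbourhood of $[0,1)$, and $\Phi(e^{-t})=P_t$. In particular $t\mapsto P_t$ is real-analytic. Each $\Phi_j(s)$ maps $L^2(\nu)$ boundedly into $L^\infty(\nu)$, so it is Hilbert--Schmidt, and therefore $P_t$ is compact. If polynomials $f_k$ converge to $f$ in $L^2(\nu)$, then by Lemma \ref{lem:complex} the functions $\Phi(s)f_k(x)$ converge locally uniformly in the complex variables $(s,x)$. This gives the real-analytic version of $P_tf$.

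We conclude by Mittag-Leffler's classical argument. As $\delta\downarrow0$, the entire functions $E_\delta(z)=\sum z^n/\Gamma(1+\delta n)$ converge to $1/(1-z)$, locally uniformly on $\mathbb C\setminus[1,\infty)$ \cite[Theorem 32]{Ha}. Let $s=e^{-t}$, and integrate along the boundary of a thin convex neighbourhood of $[0,s]$. On this contour $s/\zeta\notin[1,\infty)$, so
\[
\sum_n\frac{s^n\,\Proj}{\Gamma(1+\delta n)}=\frac1{2\pi i}\oint\Phi(\zeta)E_\delta(s/\zeta)\frac{d\zeta}\zeta\longrightarrow\frac1{2\pi i}\oint\frac{\Phi(\zeta)}{\zeta-s}\,d\zeta=P_t .
\]

\subsection{Proof of item (2)}
The first assertion is an instance of the Fatou--Riesz theorem. We recall a proof that works for vector coefficients. Necessity is clear. Suppose that $a_n=e^{-nt}\Proj f\to0$, and set $a_n=0$ for $n<0$. The function $S(z)=\sum a_nz^n$ is holomorphic in the unit disc. By item (1), it continues along $[0,1]$ to a neighbourhood of $1$, with $S(1)=P_tf$.

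Let $\chi$ be a smooth function on the unit circle that equals $1$ near $1$ and is supported in that neighbourhood. Let $\theta(\zeta)=(1-\chi(\zeta))/(1-\zeta)$, which is also smooth. Take Fourier coefficients in
\[
S(r\zeta)=\chi(\zeta)S(r\zeta)+(1-\zeta)\theta(\zeta)S(r\zeta)
\]
and let $r\uparrow1$. We get
\[
a_n=\widehat{\chi S}(n)+b_n-b_{n-1},\qquad b_n=\sum_k\hat\theta(n-k)a_k .
\]
Here $b_n\to0$ as $|n|\to\infty$, and $\sum_n\widehat{\chi S}(n)=S(1)$ because $\chi S$ is smooth. Summing over $|n|\le N$ shows that $\sum a_n=P_tf$.

If the operators $e^{-nt}\Proj$ are uniformly bounded, then they tend to zero strongly, since they eventually vanish on each polynomial. So \eqref{eq:exp} holds for all $f$. The converse is the Banach--Steinhaus theorem.

\subsection{Proof of item (3)}
If $f$ is orthogonal to all the $\Vn$, then item (1) gives $P_tf=0$ for all $t>0$. Letting $t\downarrow0$ shows that $f=0$.

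Since $P_t$ is compact, its spectrum consists of $0$ and of eigenvalues. Suppose that $(P_t-z)^kf=0$ with $f\ne0$. By \eqref{eq:coeig}, $(e^{-nt}-z)^k\langle f,\Vn\rangle=0$ for all $n$. Completeness then forces $z=e^{-nt}$ for some $n$, and $f=\langle f,\Vn\rangle\Pn$.

Finally, $\mathrm P_0f=\nu f$. For $t\ge\tau_2+1$, Theorem \ref{thm:main} gives
\[
\|P_t-\mathrm P_0\|_{2\to2}\le\sum_{n\ge1}e^{-nt}\|\Proj\|_{2\to2}\le Ce^{-t}.
\]
For smaller $t$ the left side is at most $1$. Apply this bound to $f-\nu f$. \qed

\end{document}
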